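\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lis}{lis}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\udim}{\underline{\dim}\,}

\title{Which Cluster Variables Are $k$-Positive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
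A matrix is called $k$-positive when its minors of order at most $k$ are positive. If a cluster variable of the total positivity cluster algebra is positive on all $k$-positive $n\times n$ matrices, then it cannot vanish on all matrices of rank $k$. For minors the converse holds by definition, and a conjecture of Pylyavskyy suggests that it holds for every cluster variable. We show that it fails for every $n\geq 5$ and every $k$ with $1<k<n$. In particular, cluster variables other than the determinant can be negative on a matrix whose proper minors are all positive. We also show that the converse does hold for cluster monomials of degree at most one in each row and column, and for all dual canonical basis elements indexed by $1324$- and $2143$-avoiding permutations.
\end{abstract}

\maketitle

\section{Introduction}

A real matrix is \emph{totally positive} if each of its minors is positive. Fomin and Zelevinsky~\cite{FZtests} attached a total positivity test of size $n^2$ to every double wiring diagram. These tests are seeds of a single cluster algebra, the \emph{total positivity cluster algebra}. For $n\geq 4$ it has infinitely many cluster variables, and all of them are positive on every totally positive matrix.

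A matrix is \emph{$k$-positive} if its minors of order at most $k$ are positive. Brosowsky, Chepuri, and Mason~\cite{BCM} found sub-cluster algebras of the total positivity cluster algebra that give $k$-positivity tests. They built these only from seeds consisting of minors, since it was not known which of the other cluster variables have to be positive on a $k$-positive matrix. This paper is about that question.

There is an obvious necessary condition. Some $k$-positive matrices have rank $k$, so the cluster variable must not vanish on all matrices of rank $k$. We then say that it has \emph{order} at most $k$. The condition is sufficient for minors, and also for all cluster variables when $n=3$~\cite{BCM}. Pylyavskyy conjectured that the Kazhdan--Lusztig immanant $\Imm_v$ is positive on $k$-positive matrices whenever $v$ avoids $12\cdots(k+1)$; see~\cite{CS1}. This would imply that no cluster variable of order at most $k$ is ever negative on a $k$-positive matrix. Chepuri and Sherman-Bennett~\cite{CS1} proved the conjecture under two simultaneous hypotheses: $v$ avoids $1324$ and $2143$, and the matrix entries that occur in $\Imm_v$ contain no $(k+1)\times(k+1)$ square. In~\cite{CS2} they extended their method to matrices with repeated rows and columns. Similar questions for other immanants go back to Stembridge~\cite[Question 2.9]{Stembridge}; see~\cite{DWG} for recent progress.

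Our main result, Theorem~\ref{thm:main}, is that the condition is not sufficient for any $n\geq5$ and any $k$ with $1<k<n$. In each of these cases there is a cluster variable that is positive on all $k$-positive matrices of rank $k$ and negative on some other $k$-positive matrix. This happens even for $k=n-1$, where the determinant is the only minor whose sign is unknown. In the other direction, we show that the condition is sufficient for every cluster monomial of degree at most one in each row and each column (Corollary~\ref{cor:multilinear}). To do so we prove Pylyavskyy's conjecture for all $1324$- and $2143$-avoiding permutations, with repeated rows and columns allowed (Theorem~\ref{thm:smooth}). The square hypothesis of~\cite{CS1} also suffices on its own (Proposition~\ref{prop:square}). So either hypothesis of~\cite{CS1} can be dropped, but not both, even for cluster variables.

Section~\ref{sec:bg} collects what we need about minors, quiver representations, and immanants. Section~\ref{sec:seed} describes a seed of solid minors and finds the values that its exchange ratios take on $k$-positive matrices. In Section~\ref{sec:negative} we use representations of its quiver to construct the cluster variables of Theorem~\ref{thm:main}. Section~\ref{sec:multilinear} contains the positive results.

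We do not obtain a characterization of all cluster variables that are positive on $k$-positive matrices, and we leave open whether the condition on the order is sufficient when $n=4$. All of our examples are positive on $(k+1)$-positive matrices. It would be interesting to know whether this is true of every cluster variable of order at most $k$.

\section{Background}
\label{sec:bg}

We use the conventions of~\cite[Section 2]{BCM} for seeds, mutations, and double wiring diagrams. We write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$. The minor of $M=(m_{ij})$ in rows $I$ and columns $J$ is $|M_{I,J}|$. It is \emph{solid} if $I$ and $J$ are intervals, and \emph{initial} if in addition $1\in I\cup J$. An expression is \emph{subtraction-free} if it is built using only addition, multiplication, and division.

\begin{definition}
Let $f$ be a nonzero polynomial in the entries of an $n\times n$ matrix. We say that $f$ is \emph{$k$-positive} if $f(M)>0$ for every $k$-positive matrix $M$. The \emph{order} of $f$ is the least $k$ such that $f$ does not vanish on all matrices of rank at most $k$.
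\end{definition}

For a minor this is the usual order. The product of a totally positive $n\times k$ matrix and a totally positive $k\times n$ matrix is $k$-positive of rank $k$. Hence a $k$-positive polynomial has order at most $k$.

We will use Lewis Carroll's identity. If $N$ is square and $N_A^B$ denotes $N$ without the rows $A$ and columns $B$, then for $a<a'$ and $b<b'$,
\begin{equation}\label{eq:carroll}
\det N\,\det N_{a,a'}^{b,b'}=\det N_a^b\,\det N_{a'}^{b'}-\det N_a^{b'}\,\det N_{a'}^b.
\end{equation}
We also need Fekete's criterion, in the form that its usual proof gives~\cite[Chapter 2]{Pinkus}.

\begin{lemma}\label{lem:fekete}
Every minor of order at most $k$ is a subtraction-free expression in the solid minors of order at most $k$.
\end{lemma}

\begin{proof}
Suppose that $J$ is not an interval. Let $a=\min J$ and $b=\max J$, and choose $j\notin J$ with $a<j<b$. Put $J_0=J\setminus\{a,b\}$ and $I_0=I\setminus\{\max I\}$. A three-term Pl\"ucker relation gives
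\[
|M_{I,J}|\,|M_{I_0,J_0\cup\{j\}}|
=|M_{I,J_0\cup\{a,j\}}|\,|M_{I_0,J_0\cup\{b\}}|+|M_{I,J_0\cup\{j,b\}}|\,|M_{I_0,J_0\cup\{a\}}|.
\]
The transposed identity applies if $I$ is not an interval. Now use induction, first on the order and then on $(\max I-\min I)+(\max J-\min J)$.
\end{proof}

Next we recall how cluster variables arise from complex representations of a quiver $Q$ with no oriented cycles. The \emph{Euler form} of $Q$ is
\[
\langle\alpha,\beta\rangle=\sum_p\alpha_p\beta_p-\sum_{p\to q}\alpha_p\beta_q.
\]

\begin{definition}
A representation $Z$ is \emph{exceptional} if $\End Z=\CC$ and $\Ext^1(Z,Z)=0$. Equivalently, $\End Z=\CC$ and $\langle\udim Z,\udim Z\rangle=1$. The \emph{$F$-polynomial} of $Z$ is
\[
F_Z=\sum_\alpha\chi(\Gr_\alpha Z)\prod_p y_p^{\alpha_p},
\]
where $\Gr_\alpha Z$ is the variety of subrepresentations with dimension vector $\alpha$, and $\chi$ is the Euler characteristic.
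\end{definition}

\begin{definition}
Let $p$ be a mutable vertex of a seed with extended cluster $(x_q)$. The \emph{exchange ratio} at $p$ is
\[
\hat y_p=\prod_{p\to q}x_q\Big/\prod_{q\to p}x_q.
\]
\end{definition}

The following statement combines the cluster character formula~\cite{CK,DWZ}, the separation formula~\cite[Corollary 6.3]{FZ4}, and Laurent positivity~\cite{LS}.

\begin{theorem}\label{thm:character}
Let $S$ be a set of mutable vertices of a seed, and suppose that the full subquiver $Q_S$ on $S$ has no oriented cycles. The new cluster variables obtained by mutating at vertices of $S$ are in bijection with the isomorphism classes of exceptional representations of $Q_S$. The variable attached to $Z$ has $F$-polynomial $F_Z$ in the sense of~\cite{FZ4}, and it equals
\[
x_Z=\mu_Z\cdot F_Z\big((\hat y_p)_{p\in S}\big),
\]
where $\mu_Z$ is a Laurent monomial in the extended cluster. For $q\notin S$, the exponent of $x_q$ in $\mu_Z$ is minus the least exponent of $x_q$ in $\prod_p\hat y_p^{\alpha_p}$, taken over all $\alpha$ that occur in $F_Z$. The polynomial $F_Z$ has constant term $1$ and nonnegative coefficients.
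\end{theorem}

We use two more standard facts.

\begin{proposition}\label{prop:quiverfacts}
Let $Q$ be a quiver with no oriented cycles.
\begin{enumerate}
\item \textup{(\cite[Theorem 6.1]{Schofield})} Every exceptional representation $B$ is stable. That is, there is a linear form $\theta$ such that $\theta(\udim B)=0$ and $\theta(\udim E)<0$ for every subrepresentation $0\neq E\subsetneq B$.
\item \textup{(\cite{CB})} Suppose that $Q$ is an orientation of an extended Dynkin diagram, with minimal imaginary root $\delta$. If $\beta\geq0$ is an integer vector with $\langle\beta,\beta\rangle=1$ and $\langle\delta,\beta\rangle\neq0$, then $\beta$ is the dimension vector of an exceptional representation.
\end{enumerate}
\end{proposition}

Finally we turn to immanants. Permutations are compared in Bruhat order, $w_0$ is the longest permutation, and $\lis(v)$ is the length of a longest increasing subsequence of $v$. Thus $v$ avoids $12\cdots(k+1)$ exactly when $\lis(v)\leq k$.

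\begin{definition}
For $v\in S_s$ and an $s\times s$ matrix $M$, the \emph{Kazhdan--Lusztig immanant}~\cite{RS} is
\[
\Imm_v(M)=\sum_{u\geq v}(-1)^{\ell(u)-\ell(v)}P_{w_0u,w_0v}(1)\,m_{1,u_1}\cdots m_{s,u_s},
\]
where $P_{x,w}$ is the Kazhdan--Lusztig polynomial. We call $v$ \emph{smooth} if it avoids $1324$ and $2143$. In that case every $P_{w_0u,w_0v}$ in the sum equals $1$~\cite{LakS}.
\end{definition}

If $M$ is $n\times n$ and $R,C$ are weakly increasing sequences of length $s$ in $[n]$, we let $M_{R,C}$ be the $s\times s$ matrix with entries $m_{R_i,C_j}$. The next theorem is needed only for Corollaries~\ref{cor:conjecture} and~\ref{cor:multilinear}.

\begin{theorem}\label{thm:dcb}
The dual canonical basis of the coordinate ring of $n\times n$ matrices has the following properties.
\begin{enumerate}
\item \textup{(\cite{Skandera})} Its elements are the nonzero polynomials $\Imm_v(M_{R,C})$.
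\item \textup{(\cite{GLS,KKKO,Qin})} It contains every cluster monomial of the total positivity cluster algebra.
\item \textup{(\cite[Theorem 1.2]{LM})} If $R$ and $C$ have no repeated terms and the square of $\Imm_v(M_{R,C})$ belongs to the basis, then $v$ is smooth.
\end{enumerate}
\end{theorem}

Part (3) is stated in~\cite{LM} for irreducible representations of $p$-adic general linear groups, whose classes form the dual canonical basis. The following consequence of the theory of cells is also known, and we include the short argument.

\begin{lemma}\label{lem:lis}
A nonzero polynomial $\Imm_v(M_{R,C})$ has order at least $\lis(v)$.
\end{lemma}

\begin{proof}
Let $\mathcal I\subseteq\CC[S_s]$ be the ideal of elements that act by zero on all irreducible modules with more than $k$ rows. It contains $C'_w=\sum_{u\leq w}P_{u,w}(1)\,u$ whenever $\lis(w)\leq k$~\cite[Proposition 4.1]{Haiman}. By the Robinson--Schensted correspondence there are $\dim\mathcal I$ such $w$, so these elements span $\mathcal I$.

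For an $s\times s$ matrix $A$, Kazhdan--Lusztig inversion gives
\[
\sum_u a_{1,u_1}\cdots a_{s,u_s}\,u=\sum_w\Imm_w(A)\,C'_w.
\]
If $A$ has rank at most $k$, the left side is annihilated by the antisymmetrizer of any $k+1$ letters, so it lies in $\mathcal I$. Hence $\Imm_v(A)=0$ if $\lis(v)>k$.
\end{proof}

\section{The Checkerboard Seed}
\label{sec:seed}

We begin by indexing the solid minors of an $n\times n$ matrix. The minor with rows $[i,i+r-1]$ and columns $[j,j+r-1]$ will be written $T_{d,r}(t)$, where $d=j-i$ and $t=i+j+r$. It exists when
\[
t\equiv d+r \pmod 2\qquad\text{and}\qquad |d|+r+2\leq t\leq 2n+2-|d|-r,
\]
and it is initial when $t=|d|+r+2$. We set $T_{d,0}(t)=1$. Lewis Carroll's identity becomes the octahedron recurrence
\begin{equation}\label{eq:octa}
T_{d,r}(t-1)\,T_{d,r}(t+1)=T_{d-1,r}(t)\,T_{d+1,r}(t)+T_{d,r-1}(t)\,T_{d,r+1}(t),
\end{equation}
which holds whenever both minors on the left exist. Our seed is the usual flat set of initial data for this recurrence.

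\begin{definition}
A \emph{vertex} is a pair of integers $(d,r)$ with $1\leq r\leq n$ and $|d|\leq n-r$. Its \emph{level} is $r$. It is \emph{frozen} if $|d|=n-r$ and \emph{mutable} otherwise. It is \emph{odd} or \emph{even} according to the parity of $n-r-d$. We put
\[
x_{d,r}=\begin{cases}T_{d,r}(n+1)&\text{if $(d,r)$ is odd,}\\ T_{d,r}(n+2)&\text{if $(d,r)$ is even,}\end{cases}
\]
and $x_{d,0}=1$. For each odd vertex $(d,r)$ we draw arrows $(d\pm1,r)\to(d,r)$ and $(d,r)\to(d,r\pm1)$, omitting the arrow to level $0$. These variables and this quiver form the \emph{checkerboard seed}.
\end{definition}

Note that all odd vertices are mutable. Figure~\ref{fig:seed} shows the quiver for $n=5$.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.05,>=stealth,arr/.style={->,shorten >=5pt,shorten <=5pt}]
\foreach \x/\y in {-3/1,-1/1,1/1,3/1,-2/2,0/2,2/2,-1/3,1/3,0/4}{
  \fill (\x,\y) circle (2.4pt);
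  \draw[arr] (\x-1,\y)--(\x,\y);
  \draw[arr] (\x+1,\y)--(\x,\y);
  \draw[arr] (\x,\y)--(\x,\y+1);}
\foreach \x/\y in {-2/2,0/2,2/2,-1/3,1/3,0/4}{\draw[arr] (\x,\y)--(\x,\y-1);}
\foreach \x/\y in {-2/1,0/1,2/1,-1/2,1/2,0/3}{\draw (\x,\y) circle (2.4pt);}
\foreach \x/\y in {-4/1,4/1,-3/2,3/2,-2/3,2/3,-1/4,1/4,0/5}{\node at (\x,\y) {$\ast$};}
\foreach \y in {1,...,5}{\node at (-5.2,\y) {\small $r=\y$};}
\foreach \x in {-4,...,4}{\node at (\x,0.45) {\small $\x$};}
\node at (-5.2,0.45) {\small $d$};
\end{tikzpicture}
\caption{The checkerboard quiver for $n=5$. Odd vertices are drawn as $\bullet$, mutable even vertices as $\circ$, and frozen vertices as $\ast$.}
\label{fig:seed}
\end{figure}

\begin{proposition}\label{prop:seed}
Up to reversing all arrows, the checkerboard seed is the seed of a double wiring diagram. In particular, it generates the total positivity cluster algebra.
\end{proposition}

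\begin{proof}
For $r-n\leq d<n-r$, place a crossing in track $r$ at horizontal position $d+\frac12$. Color it red if $(d,r)$ is even and blue if $(d,r)$ is odd. Two crossings at the same position have different colors or lie in nonadjacent tracks, so their order does not matter.

For each color, track $r$ has $n-r$ crossings, and these interlace the $n-r-1$ crossings in track $r+1$. So each color forms the same wiring diagram as it does in the lexicographically minimal diagram of~\cite[Section 5]{BCM}. As in that diagram, the leftmost chamber of track $r$ has rows $[n-r+1,n]$ and columns $[r]$. Moving to the right, a red crossing lowers the row indices by one and a blue crossing raises the column indices by one. Hence the chamber at position $d$ in track $r$ has minor $x_{d,r}$.

Every bounded chamber has one red end and one blue end, and no crossing lies strictly between them. So the local move that interchanges these two crossings applies, and its exchange relation is~\eqref{eq:octa}. Therefore the neighbors of a mutable vertex are its neighbors in the grid, with the horizontal ones in one monomial of the exchange polynomial and the vertical ones in the other. The mutable part of the grid is connected, so this determines the quiver up to reversing all arrows. Such a reversal does not change any cluster variable.
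\end{proof}

For an odd vertex $p=(d,r)$, the definition and~\eqref{eq:octa} give
\begin{equation}\label{eq:ratio}
\hat y_p=\frac{x_{d,r-1}\,x_{d,r+1}}{x_{d-1,r}\,x_{d+1,r}},
\qquad
1+\hat y_p=\frac{x_{d,r}\,T_{d,r}(n+3)}{x_{d-1,r}\,x_{d+1,r}}.
\end{equation}
For a mutable even vertex, $\hat y_p$ is the reciprocal of the first fraction. So on a $k$-positive matrix the exchange ratios below level $k$ are positive, and those at odd vertices of level $k$ are greater than $-1$. We now show that these ratios satisfy no other constraint. The first step is a variant of the $k$-initial minors test~\cite[Theorem 2.3]{FJS}.

\begin{lemma}\label{lem:param}
Prescribe arbitrary positive values for all solid minors of order $k$ and for all $x_{d,r}$ with $r<k$. Then some $k$-positive matrix has these values.
\end{lemma}

\begin{proof}
For $r<k$ and $t\leq n$, assign a value to $T_{d,r}(t)$ by solving~\eqref{eq:octa} for its first factor, using descending induction on $t$. All of these values are positive. In particular, we have assigned positive values to the initial minors of order less than $k$.

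We now choose the entries of $M$ row by row, from left to right. Among the initial minors of order less than $k$ and the solid minors of order $k$, exactly one has lower right corner $(i,j)$. It has order $\min(i,j,k)$. Assume that all solid minors of order at most $k$ with an earlier corner are positive. Then the coefficient of $m_{ij}$ in this minor is positive, so we can choose $m_{ij}$ to give the minor its assigned value. By~\eqref{eq:octa} and descending induction on the order, the smaller solid minors with corner $(i,j)$ are positive too.

The resulting matrix is $k$-positive by Lemma~\ref{lem:fekete}. Its minors and the assigned values both satisfy~\eqref{eq:octa}. By ascending induction on $t$, they agree for all $r<k$ and $t\leq n+2$.
\end{proof}

\begin{proposition}\label{prop:values}
Choose a number $\eta_p>0$ for each mutable vertex $p$ of level less than $k$, and a number $\eta_p>-1$ for each odd vertex $p$ of level $k$. Then there is a $k$-positive matrix on which $\hat y_p=\eta_p$ for all of these $p$.
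\end{proposition}

\begin{proof}
Set all variables of level $1$ equal to $1$. For a mutable vertex $(d,r)$, the ratio $\hat y_{(d,r)}$ is $x_{d,r+1}^{\pm1}$ times a Laurent monomial in variables of level at most $r$. So the values $\eta_p$ below level $k$ determine positive values for the variables of levels $2,\dots,k$, one level at a time. For each odd vertex $p=(d,k)$, the second formula in~\eqref{eq:ratio} then determines a positive value for $T_{d,k}(n+3)$. Give the remaining solid minors of order $k$ the value $1$, and apply Lemma~\ref{lem:param}.
\end{proof}

\begin{example}\label{ex:K}
Let $n=3$ and $k=2$. The odd vertex $c=(0,2)$ has an arrow to $e=(0,1)$. The representation $\CC\xrightarrow{\sim}\CC$ of this arrow has $F$-polynomial $1+y_e(1+y_c)$, which is positive for $y_e>0$ and $y_c>-1$. Its cluster variable is the one called $K$ in~\cite{BCM}:
\[
K=m_{11}|M_{23,23}|-\det M=\frac{|M_{12,23}|\,|M_{23,12}|+m_{12}m_{21}|M_{23,23}|}{m_{22}}.
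\]
\end{example}

\section{Cluster Variables That Are Not \texorpdfstring{$k$}{k}-Positive}
\label{sec:negative}

In Example~\ref{ex:K}, the $F$-polynomial still has positive coefficients when it is written in terms of $1+y_c$. We first give two kinds of representations for which this fails. We then show how to find them inside the checkerboard quiver.

\begin{definition}
For positive integers $m_1,\dots,m_h$, let $L(m_1,\dots,m_h)$ be the quiver with vertices $0,1,\dots,h$ and $m_i$ arrows from $i$ to $0$. In its $F$-polynomials we write $y$ for the variable at $0$ and $z_i$ for the variable at $i$. A representation $W$ of this quiver is \emph{indefinite} if $F_W(y,z_1,\dots,z_h)<0$ for some $y>0$ and some $z_1,\dots,z_h>-1$.
\end{definition}

\begin{lemma}\label{lem:indefinite}
The quiver $L(1,1,1)$ has an indefinite exceptional representation. So does $L(m)$ for every odd $m\geq3$.
\end{lemma}

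\begin{proof}
By continuity, it is enough to find a negative value with all $z_i=-1$.

For $L(1,1,1)$, let $W$ consist of three distinct lines in $\CC^2$. Its endomorphisms are scalars and $\langle\udim W,\udim W\rangle=4+3-6=1$, so it is exceptional. Listing its subrepresentations gives
\[
F_W=1+y(2+z_1+z_2+z_3)+y^2(1+z_1)(1+z_2)(1+z_3).
\]
At $z_1=z_2=z_3=-1$ this is $1-y$, which is negative for $y>1$.

For $L(m)$, mutate at $0$, then at $1$, then at $0$ again. By the recurrence in~\cite[Proposition 5.1]{FZ4}, the three new $F$-polynomials are
\[
1+y,\qquad (1+y)^m+y^mz_1,\qquad
\frac{\big((1+y)^m+y^mz_1\big)^m+y^{m^2-1}z_1^m}{1+y}.
\]
By Theorem~\ref{thm:character}, the last of these is $F_W$ for an exceptional $W$. Since $m$ is odd, its numerator at $z_1=-1$ is
\[
\big((1+y)^m-y^m\big)^m-y^{m^2-1}.
\]
The first term has degree $m^2-m$, so this is negative for large $y$.
\end{proof}

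Let $\Gamma$ be a quiver with no oriented cycles, and let $B$ be an exceptional representation of $\Gamma$ with dimension vector $\beta$. Choose vertices $e_1,\dots,e_h$ of $\Gamma$ with $\beta_{e_i}>0$. Form the quiver $\Gamma^+$ by adding new vertices $c_1,\dots,c_h$ and arrows $c_i\to e_i$. The next lemma lets us treat $B$ as if it were a single vertex. It is an instance of restricting an $F$-polynomial to a face of its Newton polytope; compare~\cite{Fei}.

\begin{lemma}\label{lem:lift}
Suppose that $L(\beta_{e_1},\dots,\beta_{e_h})$ has an indefinite exceptional representation $W$. Then $\Gamma^+$ has an exceptional representation $Z$ such that $F_Z$ is negative at some point with $y_p>0$ for all $p\in\Gamma$ and $y_{c_i}>-1$ for all $i$. The restriction of $Z$ to $\Gamma$ is a nonzero direct sum of copies of $B$.
\end{lemma}

\begin{proof}
Note that $W_0\neq0$, since otherwise $F_W$ would be a product of factors $1+z_i$. After choosing a basis of $B_{e_i}$, we can regard the $\beta_{e_i}$ maps $W_i\to W_0$ as a single map $W_i\to B_{e_i}\otimes W_0$. Define $Z$ to be $B\otimes W_0$ on $\Gamma$ and $W_i$ at $c_i$, with this map on the arrow $c_i\to e_i$.

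Since $\End B=\CC$, every endomorphism of $B\otimes W_0$ comes from a linear map of $W_0$. Hence $\End Z=\End W=\CC$. Writing $\omega=\udim W$ and using $\langle\beta,\beta\rangle=1$, we get
\[
\langle\udim Z,\udim Z\rangle=\omega_0^2+\sum_{i=1}^h\omega_i^2-\sum_{i=1}^h\beta_{e_i}\omega_i\omega_0=\langle\omega,\omega\rangle=1.
\]
So $Z$ is exceptional.

Take $\theta(\alpha)=\sum_{p\in\Gamma}\theta_p\alpha_p$ as in Proposition~\ref{prop:quiverfacts}(1). The $\theta$-semistable representations of $\Gamma$ form an abelian category in which $B$ is simple~\cite{King}. Therefore every subrepresentation $E$ of $B\otimes W_0$ has $\theta(\udim E)\leq0$, with equality exactly when $E=B\otimes U_0$ for a subspace $U_0\subseteq W_0$. So the subrepresentations of $Z$ on which $\theta$ vanishes are those of the form
\[
(B\otimes U_0,\,U_1,\dots,U_h),
\]
where $(U_0,U_1,\dots,U_h)$ is a subrepresentation of $W$. For each dimension vector this correspondence is a bijective morphism of projective varieties, so it preserves Euler characteristics.

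Choose $y>0$ and $z_i>-1$ with $F_W(y,z_1,\dots,z_h)<0$. Let $|\beta|=\sum_p\beta_p$. For $\tau>0$, evaluate $F_Z$ at
\[
y_p=\tau^{\theta_p}\,y^{1/|\beta|}\quad(p\in\Gamma),\qquad y_{c_i}=z_i.
\]
As $\tau\to\infty$, the terms with $\theta<0$ tend to zero. The remaining terms do not depend on $\tau$, and their sum is $F_W(y,z_1,\dots,z_h)$. So $F_Z$ is negative for large $\tau$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq5$ and $2\leq k\leq n-1$. The total positivity cluster algebra of $n\times n$ matrices has a cluster variable $x$ with the following properties.
\begin{enumerate}
\item It is positive on every $k$-positive matrix whose solid minors of order $k+1$ are nonnegative. In particular, it is positive on every $k$-positive matrix of rank $k$, so it has order at most $k$.
\item It is negative on some $k$-positive matrix.
\end{enumerate}
If $k\geq3$, there are infinitely many such cluster variables.
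\end{theorem}

\begin{proof}
We work in the checkerboard seed. We will choose odd vertices $c_1,\dots,c_h$ of level $k$, and we write $e_i$ for the vertex directly below $c_i$. We will also choose a full subquiver $\Gamma$ that contains every $e_i$, has no oriented cycles, and consists of mutable vertices of level less than $k$. No two odd vertices are adjacent, so the full subquiver on $\Gamma\cup\{c_1,\dots,c_h\}$ is $\Gamma^+$. Finally, we will choose an exceptional representation $B$ of $\Gamma$ such that $L(\beta_{e_1},\dots,\beta_{e_h})$ is one of the quivers in Lemma~\ref{lem:indefinite}.

Suppose that $k=2$. Let $c_1,c_2,c_3$ be $(3-n,2)$, $(5-n,2)$, and $(7-n,2)$. These are odd vertices because $n\geq5$. Let $\Gamma$ be the path on the five mutable vertices $(d,1)$ with $3-n\leq d\leq7-n$. Let $B$ have $\CC$ at every vertex and the identity on every arrow. This gives $L(1,1,1)$.

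Now suppose that $k\geq3$, and fix an odd $m\geq3$. Choose $d_0\in\{0,1\}$ with $n-k-d_0$ odd, and note that $d_0\leq n-k-1$. We take the single vertex $c_1=(d_0,k)$ and write $e=e_1$. The vertex $e$ is even, so its horizontal arrows point away from it.
\begin{itemize}
\item If $k=3$, let $\Gamma$ consist of the vertices $(d,2)$ with $|d|\leq2$, together with $(-1,1)$ and $(1,1)$. These are mutable because $n\geq5$. They form a tree of type $\widetilde D_6$. The root $\delta$ equals $2$ at $(-1,2)$, $(0,2)$, and $(1,2)$, and equals $1$ at the four leaves. So $\delta_e=2$. At most one arrow of $\Gamma$ points to $e$, and if there is one, it starts at a leaf.
\item If $k\geq4$, let $\Gamma$ consist of the vertices $(d,r)$ with $|d-d_0|\leq1$ and $k-3\leq r\leq k-1$, except for $(d_0,k-2)$. These are mutable because $|d|\leq n-k<n-r$. They form a cycle of length eight in which $e$ is a source. So $\Gamma$ has type $\widetilde A_7$ and no oriented cycles, and $\delta$ equals $1$ at every vertex.
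\end{itemize}
Let $\mathbf 1_e$ be the unit vector at $e$. In both cases
\[
\beta=\frac{m-1}{\delta_e}\,\delta+\mathbf 1_e
\]
is an integer vector with $\beta_e=m$. Since $\delta$ lies in the radical of the symmetrized Euler form, we have
\[
\langle\beta,\beta\rangle=\langle\mathbf 1_e,\mathbf 1_e\rangle=1,
\qquad
\langle\delta,\beta\rangle=\delta_e-\sum_{p\to e}\delta_p>0.
\]
By Proposition~\ref{prop:quiverfacts}(2), there is an exceptional $B$ with dimension vector $\beta$. This gives $L(m)$.

In every case, Lemmas~\ref{lem:indefinite} and~\ref{lem:lift} produce an exceptional representation $Z$ of $\Gamma^+$. Let $x=x_Z=\mu_ZF_Z(\hat y)$ be its cluster variable. By~\eqref{eq:ratio}, a variable of level greater than $k$ has a nonnegative exponent in $\hat y_p$ for every $p\in\Gamma^+$. Since $F_Z$ has constant term $1$, Theorem~\ref{thm:character} shows that no such variable occurs in $\mu_Z$. So $\mu_Z$ is positive on $k$-positive matrices, and there $x$ has the same sign as $F_Z(\hat y)$.

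On a matrix as in (1), we have $\hat y_p\geq0$ for every $p\in\Gamma^+$, so $F_Z(\hat y)\geq1$. This proves (1). By Proposition~\ref{prop:values}, the point found in Lemma~\ref{lem:lift} is the value of $\hat y$ on a $k$-positive matrix. This proves (2). For $k\geq3$, different values of $m$ give nonisomorphic representations $Z$, and hence different cluster variables.
\end{proof}

\begin{example}
Let $n=5$ and $k=2$. We can give an explicit matrix in this case. With $q=11/10$, let
\[
M=\begin{bmatrix}
q^3&q^2&q&1&1\\
q^2&q&1&1&q\\
q&1&1&q&q^2\\
1&1&q&q^2&q^3\\
1&q&q^2&q^3&q^4
\end{bmatrix}.
\]
On $M$ the variables of level $1$ equal $1$, the variables of level $2$ equal $1/10$, and $\hat y_{c_i}=-1$ for $i=1,2,3$.

The quiver $\Gamma$ is $e_1\to o_1\leftarrow e_2\to o_2\leftarrow e_3$. The representation $Z$ has $\CC^2$ at each of these vertices and a line $\ell_i$ at $c_i$. Setting $y_{c_i}=-1$ in $F_Z$ leaves a sum over those subrepresentations of $Z|_\Gamma$ whose space at $e_i$ does not contain $\ell_i$ for any $i$. Put $y_{e_i}=a$ and $y_{o_j}=b$. Sorting by the dimensions at $o_1$ and $o_2$, we get
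\begin{align*}
F_Z={}&1+2b(2+a)+2b^2(1+a)+b^2\big((2+a)^2+a-a^3\big)\\
&+4b^3(1+a)^2+b^4(1+a)^3.
\end{align*}
The coefficient $-1$ of $a^3b^2$ is the Euler characteristic of a projective line with three points removed. On $M$ we have $a=10$ and $b=1/10$, so $F_Z=-4.2229$. Now multiply each $m_{ij}$ by $(1+\varepsilon)^{ij}$. For small $\varepsilon>0$ the result is a $2$-positive matrix on which $x_Z$ is negative.
\end{example}

\begin{remark}
In the language of~\cite{BCM}, the vertices of $\Gamma$ are mutable in the $k$-seed obtained from the checkerboard seed. The $c_i$ are frozen there, and a single mutation at $c_i$ replaces one solid minor of order $k$ by another, as in a bridge. The proof shows that unfreezing these vertices destroys $k$-positivity. For $k\geq3$ and $n\geq 5$, unfreezing one of them is enough.
\end{remark}

To compare Theorem~\ref{thm:main} with Pylyavskyy's conjecture, we need to perturb matrices with repeated rows and columns. We use a version of Whitney's classical approximation by Gaussian kernels.

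\begin{lemma}\label{lem:perturb}
Let $k\leq n$, and let $R,C$ be weakly increasing sequences of length $s$ in $[n]$. To each $k$-positive $n\times n$ matrix $M$ we can attach $s\times s$ matrices $M(\varepsilon)$ with the following properties as $\varepsilon\to0^+$. First, $M(\varepsilon)\to M_{R,C}$. Second, each minor of $M(\varepsilon)$ of order at most $k$ has the form
\begin{equation}\label{eq:asymptotic}
\kappa(M)\,\varepsilon^{\gamma}\,(1+o(1)),
\end{equation}
where $\kappa(M)>0$ and $\gamma$ does not depend on $M$.
\end{lemma}

\begin{proof}
The numbers $a_i=R_i+i/(3s)$ are strictly increasing. Let $G_R$ be the $s\times n$ matrix with entries $\varepsilon^{(a_i-j)^2-(a_i-R_i)^2}$. The exponent is zero for $j=R_i$ and positive otherwise. By the rearrangement inequality, the diagonal term of any minor of $G_R$ has a strictly smaller exponent than the other terms. So every minor of $G_R$ is a power of $\varepsilon$ times $1+o(1)$.

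Define $G_C$ in the same way and put $M(\varepsilon)=G_RMG_C^{\mathsf T}$. This tends to $M_{R,C}$. The Cauchy--Binet formula gives~\eqref{eq:asymptotic}, with $\kappa(M)$ a nonempty sum of minors of $M$ of order at most $k$.
\end{proof}

\begin{corollary}\label{cor:conjecture}
For every $k\geq2$ there is a permutation $v$ that avoids $12\cdots(k+1)$, such that $\Imm_v(M_{R,C})$ is a cluster variable for some $R$ and $C$, but $\Imm_v$ is not $k$-positive. Thus Pylyavskyy's conjecture fails even for the permutations that index cluster variables.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dcb}, a cluster variable $x$ from Theorem~\ref{thm:main} equals $\Imm_v(M_{R,C})$ for some $v$, $R$, and $C$. By Lemma~\ref{lem:lis}, we have $\lis(v)\leq k$. Take a $k$-positive matrix $M$ with $x(M)<0$. For small $\varepsilon>0$, the matrix $M(\varepsilon)$ is $k$-positive and $\Imm_v(M(\varepsilon))<0$.
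\end{proof}

\section{Multilinear Cluster Variables}
\label{sec:multilinear}

We now show that the order does decide $k$-positivity for the immanants of smooth permutations. The proof removes one row and one column at a time by a partial Neville elimination. Related eliminations for $k$-nonnegative matrices appear in~\cite{CKST}.

\begin{definition}
Let $M$ be an $s\times s$ matrix with rows $\rho_1,\dots,\rho_s$ and nonzero entries, and let $p\in[s]$. For all $i>p$ simultaneously, replace $\rho_i$ by $\rho_i-(m_{i,1}/m_{i-1,1})\rho_{i-1}$. This makes the first column zero below row $p$. Then delete row $p$ and column $1$. We call the result the \emph{reduction of $M$ at $p$} and denote it by $M^{(p)}$. Its rows and columns keep their original labels.
\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose that $s-p+1\leq k$. Then every minor of $M^{(p)}$ of order at most $k$ is a subtraction-free expression in the minors of $M$ of order at most $k$.
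\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fekete}, we only need to consider minors whose rows are consecutive in $[s]\setminus\{p\}$. Let $J$ be the set of columns.

If all the rows lie above $p$, the minor is a minor of $M$. If the rows are $[i+1,b]$ with $i\geq p$, the minor equals $|M_{[i,b],\{1\}\cup J}|/m_{i,1}$. The numerator has order $b-i+1\leq s-p+1\leq k$.

For $a\leq p\leq b$ and $|J|=b-a$, let $E(a,b;J)$ be the minor of $M^{(p)}$ with rows $[a,b]\setminus\{p\}$ and columns $J$. We have just treated the cases $a=p$ and $b=p$, and it remains to treat $a<p<b$. Let $N$ be $M$ with the entries $m_{1,1},\dots,m_{p-1,1}$ replaced by zero. Performing the row operations on $N$ and expanding along the first column gives
\[
|N_{[a,b],\{1\}\cup J}|=(-1)^{p-a}\,m_{p,1}\,E(a,b;J).
\]
For $a<p<b$, apply~\eqref{eq:carroll} to this submatrix, using rows $a,b$ and columns $1,j$ for any $j\in J$. Writing $J'=J\setminus\{j\}$, we obtain
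\[
E(a,b;J)\,|M_{[a+1,b-1],J'}|=|M_{[a+1,b],J}|\,E(a,b-1;J')+|M_{[a,b-1],J}|\,E(a+1,b;J').
\]
The three minors of $M$ have order at most $|J|\leq k$. The claim follows by induction on $b-a$.
\end{proof}

The next lemma is essentially due to Gasharov~\cite{Gasharov}.

\begin{lemma}\label{lem:gasharov}
Let $v\in S_s$ be smooth, and let $v_p=1$. Then $v_p<v_{p+1}<\dots<v_s$, or the values $1,2,\dots,v_s$ appear in $v$ in increasing order.
\end{lemma}

\begin{proof}
Suppose that both statements fail. Then there are $p<i<j$ with $v_i>v_j$, and there are $a<b$ with $v_s>v_a>v_b$. If $v_i<v_s$, then $1,v_i,v_j,v_s$ is an occurrence of $1324$. So $v_i>v_s$. If $a>p$, then $1,v_a,v_b,v_s$ is an occurrence of $1324$. So $a<p$. But now $v_a,1,v_i,v_s$ is an occurrence of $2143$.
\end{proof}

\begin{lemma}\label{lem:recursion}
Let $v\in S_s$ be smooth, with $1=v_p<v_{p+1}<\dots<v_s$. Let $v'\in S_{s-1}$ be the pattern obtained by deleting $v_p$. Then
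\[
\Imm_v(M)=m_{p,1}\,\Imm_{v'}(M^{(p)}).
\]
\end{lemma}

\begin{proof}
Since $v$ is smooth,
\[
\Imm_v(M)=\sum_{u\geq v}(-1)^{\ell(u)-\ell(v)}m_{1,u_1}\cdots m_{s,u_s},
\]
and the same holds for $v'$. Let $H$ be the group of permutations of the positions $p,\dots,s$. The permutation $v$ is the minimal element of $vH$, so $\{u:u\geq v\}$ is a union of cosets $uH$. Hence $\Imm_v$ is an alternating multilinear function of rows $p,\dots,s$. It is therefore unchanged by the row operations in the definition of $M^{(p)}$.

Every $u\geq v$ has $u^{-1}(1)\geq p$. So after these operations, only the terms with $u_p=1$ remain. For such $u$, deleting $u_p$ lowers the length by $p-1$, and $u\geq v$ if and only if $u'\geq v'$. This gives the formula.
\end{proof}

\begin{example}
For $v=213$ we have $p=2$ and $v'=12$, so $\Imm_{213}(M)=m_{21}\det M^{(2)}$. This is the variable $K$ of Example~\ref{ex:K}. The recurrence in the proof of Lemma~\ref{lem:reduction}, with $j=3$, recovers the subtraction-free formula given there.
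\end{example}

\begin{theorem}\label{thm:smooth}
Let $v\in S_s$ be smooth.
\begin{enumerate}
\item The immanant $\Imm_v$ is a subtraction-free expression in the minors of order at most $\lis(v)$.
\item Let $f=\Imm_v(M_{R,C})$ be a nonzero polynomial on $n\times n$ matrices. Then $f$ has order $\lis(v)$, and $f$ is $k$-positive if and only if $k\geq\lis(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) by induction on $s$, the case $s=1$ being clear. Reflecting $M$ in its antidiagonal permutes the minors of each order and replaces $\Imm_v$ by $\Imm_{w_0v^{-1}w_0}$. The map $v\mapsto w_0v^{-1}w_0$ preserves smoothness and $\lis$, and it interchanges the two cases of Lemma~\ref{lem:gasharov}. So we may assume that $1=v_p<\dots<v_s$.

This is an increasing subsequence, so $s-p+1\leq\lis(v)$. The permutation $v'$ is smooth and $\lis(v')\leq\lis(v)$. By induction, $\Imm_{v'}(M^{(p)})$ is subtraction-free in the minors of $M^{(p)}$ of order at most $\lis(v)$. Lemmas~\ref{lem:reduction} and~\ref{lem:recursion} now give (1).

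For (2), put $k_0=\lis(v)$. By Lemma~\ref{lem:lis}, the order of $f$ is at least $k_0$. In particular $k_0\leq n$, and $f$ is not $k$-positive for any $k<k_0$. It remains to show that $f$ is $k_0$-positive.

Let $M$ be $k_0$-positive and take $M(\varepsilon)$ from Lemma~\ref{lem:perturb}. Functions of the form~\eqref{eq:asymptotic} are closed under sums, products, and quotients. So by (1),
\[
\Imm_v(M(\varepsilon))=\kappa(M)\,\varepsilon^\gamma\,(1+o(1)),
\]
where $\kappa(M)>0$ and $\gamma$ does not depend on $M$. The left side tends to $f(M)$, so $\gamma\geq0$. If $\gamma>0$, then $f$ vanishes on the nonempty open set of $k_0$-positive matrices, which is impossible. Therefore $\gamma=0$ and $f(M)=\kappa(M)>0$.
\end{proof}

\begin{corollary}\label{cor:multilinear}
Let $f$ be a cluster monomial of the total positivity cluster algebra that has degree at most one in each row and each column. Then $f$ is $k$-positive if and only if its order is at most $k$.
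\end{corollary}

\begin{proof}
Both $f$ and $f^2$ are cluster monomials. By Theorem~\ref{thm:dcb}, we have $f=\Imm_v(M_{R,C})$, where $R$ and $C$ have no repeated terms and $v$ is smooth. Now apply Theorem~\ref{thm:smooth}.
\end{proof}

We finish by comparing Theorem~\ref{thm:smooth} with the square hypothesis of~\cite{CS1}. Let $D(v)$ be the set of positions that lie weakly southeast of some $(i,v_i)$ and weakly northwest of some $(j,v_j)$. By the rank criterion for Bruhat order, $\Imm_v$ involves only the entries in $D(v)$. The hypothesis is that $D(v)$ contains no solid $(k+1)\times(k+1)$ square.

\begin{example}
The permutation $v=1\,s\,(s-1)\cdots2$ is smooth and has $\lis(v)=2$. The set $D(v)$ consists of the positions with $i+j\leq s+2$, and it contains a square of size $\lfloor s/2\rfloor+1$. So the square hypothesis requires $k>s/2$, while Theorem~\ref{thm:smooth} shows that $\Imm_v$ is $2$-positive for every $s$.
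\end{example}

When the square hypothesis does hold, smoothness is not needed.

\begin{proposition}\label{prop:square}
Let $v$ be any permutation. If $D(v)$ contains no solid $(k+1)\times(k+1)$ square, then $\Imm_v$ is $k$-positive.
\end{proposition}

\begin{proof}
Let $M$ be $k$-positive. We will make $M$ totally positive by changing only entries outside $D(v)$. The complement of $D(v)$ is the disjoint union of a set $A$ that is closed under moving north or west and a set $A'$ that is closed under moving south or east. A solid square lies in $D(v)$ unless its upper left corner is in $A$ or its lower right corner is in $A'$. The solid minors that lie in $D(v)$ have order at most $k$, so they are positive.

First go through the positions $(i,j)\in A'$ in order of increasing $i+j$. Consider the solid minors whose lower right corner is $(i,j)$ and whose upper left corner is not in $A$. In each of them, the coefficient of $m_{ij}$ is $1$ or a solid minor already known to be positive. So we can make all of them positive by taking $m_{ij}$ large. Next go through the positions $(i,j)\in A$ in order of decreasing $i+j$, and in the same way make all solid minors with upper left corner $(i,j)$ positive. No step affects a minor that was treated earlier. By Lemma~\ref{lem:fekete} the new matrix is totally positive, and the value of $\Imm_v$ has not changed.

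By~\cite{RS}, $\Imm_v$ is nonnegative on totally positive matrices. It has degree at most one in each entry, so its value at the center of a small box of such matrices is the average of its values at the corners. These values cannot all be zero, because $\Imm_v\neq0$. Hence $\Imm_v(M)>0$.
\end{proof}

\end{document}
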